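\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}{\otimes}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Carter--Payne homomorphisms for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Carter--Payne theorem gives a non-zero homomorphism $\Delta(\la-m\bt)\to\Delta(\la)$ between Weyl modules of $SL(n)$ in characteristic $p$ whenever $(\la+\rho,\bt^\vee)-m$ is divisible by a power $p^e>m$. We find its analogue for orthogonal and symplectic groups in odd characteristic, including weights near the walls of the dominant chamber. We list the obstructed pairs of weights, along which the statement fails. For all other pairs we prove it when $p^e>2m$, and also when $p^e>m$ except for one configuration of three close rows. The homomorphisms come from parabolic Verma modules, where they are constructed step by step with the help of an auxiliary module.
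\end{abstract}

{\small \underline{AMS classification codes}: 20G05, 17B10, 17B37}

\section{Introduction}

Weyl modules $\Delta(\la)$ are the universal highest weight modules of a semi-simple algebraic group in characteristic $p$. Homomorphisms between them are a basic source of submodules and composition factors, but few general families are known. The best known one is due to Carter and Payne \cite{CP}, who extended a construction of Carter and Lusztig \cite{CL}. Let $\bt$ be a positive root, let $\la$ and $\la-m\bt$ be dominant weights with $m\geqslant 1$, and put
$$
N=(\la+\rho,\bt^\vee)-m .
$$
For the special linear group they proved that
\begin{equation}\label{CP}
p^e\mid N,\quad p^e>m\qquad\Longrightarrow\qquad \Hom\bigl(\Delta(\la-m\bt),\Delta(\la)\bigr)\neq 0 .
\end{equation}
This statement makes sense for every root system, and one wants to know when it is true.

For neighbouring weights, homomorphisms exist in all types, see \cite{A,K,J2}. Franklin \cite{F} approached the general problem through integral forms of Shapovalov elements, and Lai \cite{La} extended his method to affine Lie algebras. This method requires a condition on the root and an additional bound on $m$. Some restriction near the walls is unavoidable. For $Sp(4)$ and odd $p$, the weight $\la=(p-1)\ve_1$ and the root $\bt=2\ve_1$ satisfy the hypothesis of (\ref{CP}) with $m=1$, yet $\Delta(\la)$ is simple. To our knowledge, the correct restriction has not been determined for any of the series $B$, $C$, $D$.

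In this paper we determine it for all three series. Definition \ref{obstructed} singles out the obstructed pairs of weights by explicit inequalities and parity conditions. By Theorem \ref{main}, the implication (\ref{CP}) fails along every obstructed pair for almost all $p$, and it holds for all the other pairs when $p$ is odd and $p^e>2m$. The bound improves to $p^e>m$ except in one configuration, which we leave open. The new homomorphisms include the case where $\bt=\ve_i+\ve_{i+1}$ and the two rows of boxes removed from the diagram of $\la$ overlap.

Our starting point is an idea of Mudrov \cite{M1,M2}. He obtains a singular vector of weight $\la-m\bt$ in a Verma module from a chain of $m$ intertwiners $M'\to V\tp M$, where $V$ is an auxiliary module. This factorizes the Shapovalov element into $m$ matrix elements of the inverse Shapovalov form. If $\bt$ contains a simple root $\al$ of the same length with multiplicity $1$, the factors do not depend on $(\la,\al^\vee)$.

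We run the chain inside a parabolic Verma module, where the product is visibly non-zero. This settles all roots of classical groups except for two families, in which $\bt$ is orthogonal to a maximal Levi subalgebra. For those families we use translation functors to lower $m$ one step at a time. The existence of a homomorphism turns out to be preserved, and we are left with a few modules of rank at most $4$.

The passage to characteristic $p$ moves the coordinate $(\la,\al^\vee)$ from the Kac--Kazhdan hyperplane to a congruent value. This principle is already in \cite{F}. We carry it out through the quantum group at a root of unity of $p$-power order. There the Casimir element of an $\mathfrak{sl}(2)$-subalgebra shows that the singular vector survives in the Weyl module.

Parts of the characteristic zero analysis are known. Homomorphisms of parabolic Verma modules were studied in the real rank one setting in \cite{Le,BC}, and for scalar modules in \cite{Ma}. We need non-scalar modules with singular central characters, so we prove all the cases we use. The obstructions for $m=1$ resemble those for cell modules of Brauer algebras \cite{DWH}.

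Sections \ref{SecShap} and \ref{SecTransfer} apply to any root system and give a sufficient condition for exceptional groups as well. The last two sections deal with the classical series.

\section{Preliminaries}

Let $\g$ be a semi-simple complex Lie algebra with root system $\Rm$, positive roots $\Rm^+$, and basis $\Pi$. Denote by $\omega_\al$ the fundamental weights, by $\rho$ their sum, and by $e_\gm,f_\gm$ root vectors of weights $\pm\gm$. Let $G$ be the simply connected group with the same root system over an algebraically closed field of characteristic $p>0$. A weight vector is called singular if it is killed by all divided powers $e_\al^{(k)}$, $\al\in\Pi$, $k\geqslant1$. The space $\Hom\bigl(\Delta(\mu),\Delta(\la)\bigr)$ is the space of singular vectors of weight $\mu$ in $\Delta(\la)$.

We fix $\bt\in\Rm^+$ and an integer $m\geqslant 1$, and write
$$
\bt=\sum_{\al\in\Pi}\ell_\al\,\al,\qquad \bt^\vee=\sum_{\al\in\Pi}\ell^\vee_\al\,\al^\vee .
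$$

Let $J\subset\Pi$, with root subsystem $\Rm_J$ and Weyl group $W_J$. A complex weight $x$ is called $J$-regular if $(x,\dt^\vee)$ is a positive integer for all $\dt\in J$. For such $x$, let $M_J(x)$ be the parabolic Verma $\g$-module of highest weight $x-\rho$, and $L(x)$ its simple quotient. If $(x,\bt^\vee)=m$ and both $x$ and $s_\bt x=x-m\bt$ are $J$-regular, we put
$$
H_J(x)=\Hom_\g\bigl(M_J(s_\bt x),M_J(x)\bigr).
$$
This is the space of singular vectors of weight $x-\rho-m\bt$ in $M_J(x)$. We will use the following standard facts.

\begin{enumerate}
\item[(P1)] If the numbers $(x,\dt^\vee)$, $\dt\in J$, are fixed, then $H_J(x)\neq0$ is a Zariski closed condition on $x$. Indeed, $H_J(x)$ is the kernel of a matrix that is polynomial in $x$.

\item[(P2)] If $\dt\in J$ and $(x,\dt^\vee)>m\ell_\dt$, then $H_J(x)=H_{J\setminus\{\dt\}}(x)$. Indeed, the two parabolic Verma modules coincide in the weights $\geqslant x-\rho-m\bt$.

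\item[(P3)] Let $\Rm_x=\{\gm\in\Rm\mid (x,\gm^\vee)\in\Z\}$. By \cite[Theorem 11]{S}, a block of the category $\mathcal O$, together with its Verma modules, is determined by the integral Coxeter group and the stabilizer of the weight. Now $M_J(x)$ is the quotient of $M_\emptyset(x)$ by the sum of $M_\emptyset(s_\dt x)$, $\dt\in J$. Hence $\dim H_J(x)$ depends only on the Coxeter group of $\Rm_x$, the subset $J$, the reflection $s_\bt$, and the facet of $x$ relative to $\Rm_x$. In particular, we may replace $\Rm$ with $\Rm_x$, move $x$ within its facet, and interchange types $B$ and $C$.

\item[(P4)] Let $J$ be the complement of one simple root. Put $\chi(z)=\sum_{w\in W_J}\det(w)\,\mathrm{ch}\,M_\emptyset(wz)$, so that $\chi(z)=\mathrm{ch}\,M_J(z)$ for $J$-regular $z$. By \cite{J1}, the sum of characters of the proper terms of the Jantzen filtration of $M_J(x)$ is
$$
S(x)=\sum_\gm\chi(s_\gm x),
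$$
where $\gm$ runs over the roots in $\Rm^+\setminus\Rm_J$ such that $(x,\gm^\vee)$ is a positive integer. Thus the simple characters occurring in $S(x)$ are exactly those of the maximal submodule of $M_J(x)$.
\end{enumerate}

We also need a fact about a reductive Lie algebra $\l$, see \cite{PRV}. Let $E$ and $F$ be finite dimensional semi-simple $\l$-modules, with $F$ irreducible and generated by a highest vector $v_\la$. A singular vector of weight $\la+\kappa$ in $E\tp F$ is determined by its component in $E[\kappa]\tp v_\la$, which we call its leading term. If $E$ is irreducible, $\kappa$ is an extremal weight of $E$, and $\la+\kappa$ is dominant, then such a non-zero singular vector exists.

\section{Shapovalov elements in parabolic Verma modules}\label{SecShap}

In this section $\al$ is a simple root with $\ell_\al=1$ and $(\al,\al)=(\bt,\bt)$. This is the hypothesis under which the Shapovalov element is a plain power in \cite{M1}. Put $J=\Pi\setminus\{\al\}$ and grade $\g=\oplus_j\g_j$ by the multiplicity of $\al$. Then $\l=\g_0$ is a Levi subalgebra, and the irreducible $\l$-modules $\g_{\pm1}$ generate $\g_{>0}$ and $\g_{<0}$. The weight $\al$ is extremal in $\g_1$. Hence $|\gm|\leqslant|\bt|$ for all weights $\gm$ of $\g_1$, and $\bt$ is $W_J$-conjugate to $\al$.

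Suppose that $\la$ and $\la-m\bt$ are dominant integral for $\l$. Then so are $\la-k\bt$ for $0\leqslant k\leqslant m$. Write $M_J(\la+\rho)=U(\g_{<0})\tp F$, where $F$ is the irreducible $\l$-module with highest vector $v_\la$.

Let $E_k\subset U(\g_{<0})$ be the irreducible $\l$-module generated by the highest vector $f_\al^k$ under the adjoint action. It is spanned by the powers $y^k$, where $y$ runs over the orbit of $f_\al$ under the adjoint group of $\l$. Its weights have length at most $k|\bt|$, and $f_\bt^k$ is an extremal vector in it. So $E_k\tp F$ contains a unique $\l$-singular vector $u_k$ with leading term $f_\bt^k\tp v_\la$. The module $F_k=U(\l)u_k$ is the whole isotypic component of $E_k\tp F$ of highest weight $\la-k\bt$.

\begin{lemma}\label{factor}
Let $w_k\in\g_{-1}\tp F_{k-1}$ be the $\l$-singular vector with leading term $f_\bt\tp u_{k-1}$. Then the action map $\g_{-1}\tp F_{k-1}\to M_J(\la+\rho)$ takes $w_k$ to $u_k$.
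\end{lemma}
\begin{proof}
By the triangle inequality, the subspace of weight $-k\bt$ in $\g_{-1}\tp E_{k-1}$ is spanned by $f_\bt\tp f_\bt^{k-1}$. Therefore the leading term of $w_k$ in $(\g_{-1}\tp E_{k-1})\tp F$ is $f_\bt\tp f_\bt^{k-1}\tp v_\la$. The image of $w_k$ is then an $\l$-singular vector with the same leading term as $u_k$.
\end{proof}

The vector $w_k$ is a column of the Shapovalov matrix of $\l$ in the auxiliary module $\g_{-1}$, applied to $u_{k-1}$. So the lemma is Mudrov's factorization, carried out in a parabolic Verma module.

\begin{propn}\label{level1}
If $(\la+\rho,\bt^\vee)=m$, then $u_m$ is singular for $\g$. In particular, $H_J(\la+\rho)\neq0$.
\end{propn}
\begin{proof}
If $\gm\neq\al$ is a weight of $\g_1$, then $\gm-2\al$ has coefficients of both signs and is not a root. Hence $[[z,y],y]=cy$ with a scalar $c$, for all $z\in\g_1$ and all $y$ in the orbit of $f_\al$. For $v\in F$ we get
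$$
zy^kv=ky^{k-1}[z,y]v+\tbinom k2\,c\,y^{k-1}v .
$$
Thus $\g_1F_k\subset E_{k-1}\tp F$. The highest weight of a component of $\g_1F_k$ can therefore be written both as $\la-k\bt+\gm$ and as $\la+\kappa$, where $\gm$ is a weight of $\g_1$ and $\kappa$ is a weight of $E_{k-1}$. Then $|k\bt-\gm|\leqslant(k-1)|\bt|$, which forces $\gm=\bt$. We conclude that $\g_1F_k\subset F_{k-1}$.

It follows that $\g_jF_m\subset F_{m-j}$, where $F_k=0$ for $k<0$. For $j\geqslant2$ the module $F_{m-j}$ does not occur in $\g_j\tp F_m$, because $j\bt$ is not a root. Hence $\g_jF_m=0$ for $j\geqslant 2$.

Normalize the root vectors by $(e_\gm,f_\gm)=1$. Since $|\la+\rho|=|\la+\rho-m\bt|$, the action of the Casimir element on $u_m$ gives $\sum_\gm f_\gm e_\gm u_m=0$, where the sum is over the weights of $\g_1$. The tensor $\sum_\gm f_\gm\tp e_\gm u_m\in\g_{-1}\tp F_{m-1}$ is $\l$-singular of weight $\la-m\bt$, so it is a multiple of $w_m$. By Lemma \ref{factor}, this multiple is zero. Therefore $\g_1u_m=0$.
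\end{proof}

\section{Passage to positive characteristic}\label{SecTransfer}

From now on, $\la$ and $\mu=\la-m\bt$ are dominant integral weights. Note that $N=(\mu+\rho,\bt^\vee)+m$ is positive. For a simple root $\al$ with $\ell_\al>0$, put
$$
x^\al=\la+\rho-\frac{N}{\ell_\al^\vee}\,\omega_\al,\qquad H^\al=H_{\Pi\setminus\{\al\}}(x^\al).
$$
This makes sense because $(x^\al,\bt^\vee)=m$.

For classical types we use the standard coordinates, in which $\la=\sum_j\la_j\ve_j$ and $\al_j=\ve_j-\ve_{j+1}$ for $j<r$. The last simple root $\al_r$ is $\ve_r$, $2\ve_r$, $\ve_{r-1}+\ve_r$ in types $B_r$, $C_r$, $D_r$, respectively.

\begin{propn}\label{transfer}
Suppose that $H^\al\neq0$, $p\nmid\ell^\vee_\al$, and $p^e\mid N$. Then $\Hom\bigl(\Delta(\mu),\Delta(\la)\bigr)\neq0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $(\la,\al^\vee)\geqslant m\ell_\al$ and $p^e>m\ell_\al$.
\item[(b)] The type is $B_r$ or $C_r$ with $r\geqslant3$, or $D_r$ with $r\geqslant4$. The roots are $\bt=\ve_1+\ve_2$ and $\al=\al_2$. The number $s=\la_1-\la_2+1$ satisfies $s\leqslant m<p^e$, and either $\la_2-\la_3\geqslant2m$ or $p^e>m+s$.
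\end{enumerate}
\end{propn}
\begin{proof}
Put $\Ac=\Z[q,q^{-1}]$. Let $U^-$ be the negative part of Lusztig's $\Ac$-form of $U_q(\g)$, generated by the divided powers $F_\dt^{(k)}$. Write $q_\dt=q^{d_\dt}$, where $d_\dt=(\dt,\dt)/2\in\{1,2,3\}$. Consider
$$
Y=U^-\Big/\sum_{\dt\neq\al}\ \sum_{k>(\la,\dt^\vee)}U^-F_\dt^{(k)} .
$$
The quantum Weyl module is $\Delta_\Ac=Y/K$, where $K$ is the image of the analogous sum for $\dt=\al$. By the theory of canonical bases \cite[Chapter 14]{Lu}, the modules $Y$, $K$, and $\Delta_\Ac$ are free over $\Ac$, with the same characters as for $q=1$.

The space $Y$ underlies the quantum parabolic Verma modules of all highest weights $\la+t\omega_\al$. The operators $E_\dt^{(k)}$ with $\dt\neq\al$ act on it independently of $t$. By \cite[Proposition 3.1.6]{Lu}, the remaining generator acts as
$$
E_\al(z)=\frac{zA-z^{-1}B}{q_\al-q_\al^{-1}},\qquad z=q_\al^{(\la,\al^\vee)+t},
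$$
where $A$ and $B$ are fixed $\Ac$-linear operators. Put $q=v^{\ell^\vee_\al}$. Let $z_0$ be the value of $z$ at $t=0$. Its value at $t=-N/\ell_\al^\vee$ is $z_1=z_0v^{-d_\al N}$.

By \cite{D}, the $\hbar$-adic quantum group is isomorphic to $U(\g)[[\hbar]]$, by an isomorphism that is the identity on the Cartan subalgebra and modulo $\hbar$. It turns $M_{\Pi\setminus\{\al\}}(x^\al)[[\hbar]]$ into the quantum parabolic Verma module. It also preserves singular vectors, since these are the vectors of highest weight in the submodules they generate. As $H^\al\neq0$, the linear system
$$
E_\al(z_1)\theta=0,\qquad E_\dt\theta=0\quad(\dt\neq\al)
$$
has a non-zero solution $\theta\in Y\tp\Q(v)$ of degree $-m\bt$.

Choose a complex root of unity $\xi$ of $p$-power order such that $\xi^{2d_\al}$ has order $p^e$. Rescale $\theta$ to be regular and non-zero at $v=\xi$, and let $\theta_0$ be its value there. It is killed by all $E_\dt^{(k)}$ with $\dt\neq\al$. At $v=\xi$ we have $z_1=\pm z_0$, and $q_\al^2$ has order $p^e$. So $\theta_0$ is killed by $E_\al(z_0)$, and hence by its divided powers of order less than $p^e$. Let $\bar\theta$ be the image of $\theta_0$ in $\Delta_\Ac\tp\Q(\xi)$. We claim that $\bar\theta$ is singular and non-zero.

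In case (a), $\mu+k\al$ is not a weight of $\Delta_\Ac$ for $k\geqslant p^e$, and $\mu$ is not a weight of $K$. This proves the claim.

In case (b), write $E_j$ for $E_{\al_j}$ and let $k\geqslant p^e$. The Serre relations imply
$$
E_1E_2^{(k)}=E_2^{(k-1)}E_1E_2-[k-1]_{q_\al}E_2^{(k)}E_1 .
$$
Therefore $w=E_2^{(k)}\bar\theta$ is killed by $E_1$, and so by $E_1^{(j)}$ for $1\leqslant j<p^e$. It is killed by $E_1^{(j)}$ for $j>m$ too, because $\ell_{\al_1}=1$. Thus $w$ is singular for the $\mathfrak{sl}(2)$-subalgebra of $\al_1$, and its weight $s-1-k$ is negative. In a finite dimensional module this forces $w=0$. Hence $\bar\theta$ is singular.

If $\la_2-\la_3\geqslant2m$, then $\mu$ is not a weight of $K$, and $\bar\theta\neq0$. Suppose instead that $p^e>m+s$. For $q=1$, the module $K\tp\C$ is a quotient of the parabolic Verma module of highest weight $(\la_1,\la_3-1,\la_2+1,\ldots)$. Restrict it to the subalgebra $\mathfrak{gl}(2)$ of the first two coordinates. The highest weights $(\kappa_1,\kappa_2)$ of its components satisfy $\kappa_1\leqslant\la_1$ and $\kappa_2\leqslant\la_3-1<\mu_2$. So the components meeting the weight $\mu$ have highest weights $(\mu_1+j,\mu_2-j)$, and dimensions $s+2j$, with $1\leqslant j\leqslant m$.

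Note that $q_{\al_1}=q_\al$. The Casimir element $\Omega$ of $\al_1$ is defined over $\Ac$ and acts on the $n$-dimensional module by $c_n=q_\al^n+q_\al^{-n}$. Hence $\prod_{j=1}^m(\Omega-c_{s+2j})$ annihilates $K[\mu]$, also after specialization. On the other hand, $\Omega\theta_0=c_s\theta_0$, and
$$
c_{s+2j}-c_s=(q_\al^j-q_\al^{-j})(q_\al^{s+j}-q_\al^{-s-j})
$$
is non-zero at $v=\xi$ because $s+j<p^e$. So $\theta_0\notin K\tp\Q(\xi)$, and the claim is proved.

Finally, let $O$ be the localization of $\Z[\xi]$ at the prime $(1-\xi)$. Rescale $\bar\theta$ to a primitive vector of $\Delta_\Ac\tp O$ and reduce it modulo this prime. Then $q$ goes to $1$, the quantum divided powers go to the classical ones, and $\Delta_\Ac$ goes to the $\mathbb F_p$-form of $\Delta(\la)$, cf.\ \cite[Chapter H]{J2}. We obtain a non-zero singular vector of weight $\mu$ in $\Delta(\la)$.
\end{proof}

For large $p$ there is a converse.

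\begin{propn}\label{converse}
Suppose that $H^\al=0$. Then for all but finitely many $p$,
$$
\Hom\bigl(\Delta(\mu+t\omega_\al),\Delta(\la+t\omega_\al)\bigr)=0\quad\text{for all integers }t\geqslant0 .
$$
\end{propn}
\begin{proof}
Apart from finitely many $p$, the Casimir element shows that a non-zero homomorphism can exist only if $p$ divides $N+t\ell_\al^\vee$. For $t<m\ell_\al$ this leaves finitely many primes.

For $t\geqslant m\ell_\al$, the Weyl module coincides with $Y$, specialized at $q=1$, in the weights $\geqslant\mu+t\omega_\al$. The operators $e_\dt$, $\dt\in\Pi$, on the subspace of weight $\mu+t\omega_\al$ form a matrix over $\Z[t]$. This matrix is injective at $t_0=-N/\ell^\vee_\al$, since $H^\al=0$. It remains injective modulo almost every $p$, and $p\mid N+t\ell_\al^\vee$ means $t\equiv t_0$ modulo $p$.
\end{proof}

Combining Propositions \ref{level1} and \ref{transfer}, we get a sufficient condition for any root system.

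\begin{thm}\label{general}
Let $I=\{\dt\in\Pi\mid(\la,\dt^\vee)\geqslant m\ell_\dt\}$, and suppose that $\gcd_{\dt\in I}\ell_\dt=\gcd_{\dt\in I}\ell^\vee_\dt=1$. Suppose also that $p^e\mid N$, and that $p\nmid\ell_\al^\vee$ and $p^e>m\ell_\al$ for some $\al\in I$. Then $\Hom\bigl(\Delta(\mu),\Delta(\la)\bigr)\neq0$.

In particular, (\ref{CP}) holds for all $p$ if there is $\al\in\Pi$ with $\ell_\al=\ell_\al^\vee=1$ and $(\la,\al^\vee)\geqslant m$.
\end{thm}
\begin{proof}
Put $J=\Pi\setminus I$ and let $P$ be the linear span of $J$ and $\bt$. For a very general point $x$ of the affine space $x^\al+P^\perp$, the system $\Rm_x$ lies in $P$ and contains $J$ and $\bt$. So its basis is $J\cup\{\al'\}$ for some $\al'\in\Rm^+$. The multiplicity of $\al'$ in $\bt$ divides all $\ell_\dt$ with $\dt\in I$, hence it equals $1$. The same holds for the coroots, so $\al'$ and $\bt$ have the same length.

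By Proposition \ref{level1} and (P3), $H_J(x)\neq0$. By (P1), $H_J(x^\al)\neq0$, and this space is $H^\al$ by (P2). Now apply Proposition \ref{transfer}(a).
\end{proof}

The last assertion of the theorem contains the Carter--Payne theorem. It is of the kind obtained by Franklin \cite{F}, and we do not claim it as new.

\section{Reduction of the degree}\label{SecDegree}

In this section we decide when $H_J(x)$ vanishes in two families, where $J=\Pi\setminus\{\al_k\}$ and $\bt$ is orthogonal to $J$.
\begin{itemize}
\item $k=1$. The type is $B_r$ or $C_r$, and $\bt$ is $\ve_1$ or $2\ve_1$. We write $x=(a|y)$ with $a>0$, so that $s_\bt x=(-a|y)$.
\item $k=2$. The type is $B_r$, $C_r$, or $D_r$, with $r\geqslant4$ in the last case, and $\bt=\ve_1+\ve_2$. We write $x=(a,b|y)$ and assume $a>b\geqslant0$. Then $s_\bt x=(-b,-a|y)$.
\end{itemize}
We call $a,b$ the head entries and $y=(y_1,\ldots,y_n)$, $n=r-k$, the tail. The tail entries are congruent modulo $\Z$ and satisfy $y_1>\ldots>y_{n-1}>|y_n|$, with $y_n>0$ in types $B$ and $C$. We omit $J$ from the notation. In the next three lemmas $x$ is integral.

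\begin{lemma}\label{wall}
Let $x^0$ be a $J$-regular integral weight in the closure of the facet of $x$, with $(x^0,\bt^\vee)>0$. Suppose that the stabilizer of $x$ in the Weyl group has index $2$ in the stabilizer of $x^0$. Suppose also that some $\gm\in\Rm^+$ satisfies $(x^0,\gm)=0<(x,\gm)$ and $s_\bt\gm<0$. Then $H(x)\neq0$ if and only if $H(x^0)\neq0$.
\end{lemma}
\begin{proof}
Let $T$ be the translation functor from $x$ to $x^0$, and $T^*$ its two-sided adjoint, see \cite[Chapter 7]{H}. Then
$$
TM(x)=TM(s_\gm x)=M(x^0),\qquad TM(s_\bt x)=M(s_\bt x^0).
$$
The embedding of Verma modules induces a map $\iota\colon M(s_\gm x)\to M(x)$, and $T\iota$ is an isomorphism. The module $T^*M(x^0)$ has the submodule $M(x)$ with quotient $M(s_\gm x)$. By adjunction we get an exact sequence
$$
0\to H(x)\to H(x^0)\to\Hom\bigl(M(s_\bt x),M(s_\gm x)\bigr).
$$

Since $s_\bt\gm<0$, the module $M(s_\bt x)$ is the lower of the two parabolic Verma factors of $T^*M(s_\bt x^0)$, hence a quotient of it. The quotient map is proportional to the counit of the adjunction, because $M(s_\bt x^0)$ has only scalar endomorphisms. So the counit is surjective, and $T$ kills no non-zero homomorphism from $M(s_\bt x)$. Therefore composition with $\iota$ embeds the last term of the sequence into $H(x)$. The lemma follows.
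\end{proof}

The next step is of the type introduced by Enright and Shelton \cite{ES}.

\begin{lemma}\label{step}
Suppose that a head entry of $x$ equals $y_j$, where $j<n$ and $y_{j+1}\neq0$, and that no other head entry lies in the interval $[\,|y_{j+1}|,y_j]$. Let $x'$ be obtained from $x$ by replacing this head entry with $|y_{j+1}|$. Then $H(x)\simeq H(x')$.
\end{lemma}
\begin{proof}
By (P3), we may assume that $|y_{j+1}|=c$ and $y_j=c+1$. Let $V$ be the natural representation. Denote by $T$ and $T^*$ the adjoint functors of tensoring with $V$ followed by projection to the central characters of $x'$ and $x$, respectively.

The module $V\tp M(z)$ is filtered by the modules $M(z\pm\ve_i)$ with $z\pm\ve_i$ being $J$-regular, and possibly by $M(z)$ in type $B$. To change one central character into the other, the absolute value of an entry must change from $c+1$ to $c$, or back. If that entry is in the tail, the result is not $J$-regular. Hence $TM(s_\bt x)=M(s_\bt x')$ and $T^*M(x')=M(x)$, and the statement follows by adjunction.
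\end{proof}

Lemma \ref{wall} applies when a head entry, different from all $|y_j|$, is lowered to the nearest non-zero $|y_j|$ without meeting the other head entry. Lemma \ref{step} then moves it further down the tail. We call a composition of these steps \emph{sliding}. Sliding decreases $m$ and does not affect the vanishing of $H(x)$.

\begin{lemma}\label{delete}
Suppose that $y_1>a$, and that $r\geqslant5$ in type $D$. Let $\bar x$ be the weight of rank $r-1$ obtained by deleting $y_1$. Then $H(x)\neq0$ if and only if $H(\bar x)\neq0$.
\end{lemma}
\begin{proof}
Adding a positive integer to $y_1$ does not change the facet. Once $y_1$ is large, (P2) allows us to remove $\al_{k+1}$ from $J$. After that, $y_1$ may take any complex value. By (P1) and (P3), $H(x)\neq0$ if and only if the space of homomorphisms is non-zero for very general $y_1$. For such $y_1$, the integral roots are those that do not involve $\ve_{k+1}$. It remains to apply (P3).
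\end{proof}

\begin{propn}\label{one}
Let $k=1$ and $r\geqslant2$. Then $H(a|y)=0$ if and only if $a-y_n\in\Z_{\geqslant0}$.
\end{propn}
\begin{proof}
If $a-y_n\notin\Z$, then $\Rm_x=\Rm_J\cup\{\pm\bt\}$. So $\bt$ is simple in $\Rm_x$, and $H(x)\neq0$ by (P3). If $a-y_n$ is a negative integer, Lemma \ref{delete} reduces the question to $\mathfrak{sl}(2)$, and again $H(x)\neq0$.

In the remaining case, slide $a$ to $y_n$ and delete the other tail entries. By (P3), we arrive at the weight $(1|1)$ of type $C_2$. Here $S(1|1)=\chi(-1|1)+\chi(-1|{-1})=0$, so $M(1|1)$ is simple.
\end{proof}

\begin{propn}\label{two}
Let $k=2$. Then $H(a,b|y)=0$ exactly in the following cases:
\begin{itemize}
\item in type $B$, if $n=0$ or $a-y_n\notin\Z_{\geqslant0}$;
\item in type $C$, if $a\in\Z$, and $n=0$ or $a<y_n$;
\item in type $D$, if $a-y_{n-1}\in\Z_{\geqslant0}$ and $b\geqslant|y_n|$.
\end{itemize}
\end{propn}
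\begin{proof}
Since $a\pm b\in\Z$, the numbers $2a$ and $2b$ are integers.

\emph{Rank two.} Let $n=0$ and let $x$ be integral. The diagram automorphism of the Coxeter group turns our problem into the one with $k=1$ for the weight $(a+b\,|\,a-b)$. Since $b\geqslant0$, Proposition \ref{one} gives $H(x)=0$.

\emph{Non-integral weights.} In types $C$ and $D$ we have $\Rm_x=\Rm_J\cup\{\pm\bt\}$, so $H(x)\neq0$. In type $B$ we have $\Rm_x=B_2\times B_n$, so $H(x)=0$ by the rank two case. From now on $x$ is integral.

\emph{Types $B$ and $C$.} By (P3), we may assume that the type is $C$. If $a<y_n$, we delete the whole tail and get $H(x)=0$. Let $a\geqslant y_n$.

Suppose first that $b<y_n$. Slide $a$ to $y_n$. If $b>0$, lower it to $0$ by Lemma \ref{wall} with $\gm=2\ve_2$. After deletion we come to the weight $(1,0|1)$, for which
$$
S(1,0|1)=\chi(0,-1|1)+\chi(-1,0|1)+\chi(-1,0|{-1})=\chi(0,-1|1).
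$$
So $(0,-1|1)-\rho$ is the highest weight of the maximal submodule of $M(1,0|1)$. Hence $H(x)\neq0$.

Suppose next that $b\geqslant y_n$. Slide $b$ to $y_n$. If $n\geqslant2$ and $a\geqslant y_{n-1}$, slide $a$ to $y_{n-1}$. After deletion we come to $x=(2,1|y)$ with $y=(2,1)$ or $y=(1)$. We have just shown that $H(2,0|y)\neq0$. Define $T$ and $T^*$ as in Lemma \ref{step}, with $x'=(2,0|y)$. Then $TM(-1,-2|y)=M(0,-2|y)$, while $T^*M(2,0|y)$ is filtered by $M(2,1|y)$ and $M(2,-1|y)$. By adjunction, $M(-1,-2|y)$ has a non-zero homomorphism to one of these two modules. It suffices to show that $L(-1,-2|y)$ does not occur in $M(2,-1|y)$.

For $y=(2,1)$, the formula in (P4) gives
$$
S(2,-1|y)=\chi(1,-2|y),\qquad S(1,-2|y)=0,
$$
which proves this. For $y=(1)$, it gives $S(1,-2|1)=S(-1,-2|1)=0$ and
\begin{align*}
S(1,-1|2)&=\chi(1,-2|1)+\chi(-1,-2|1),\\
S(2,-1|1)&=\chi(1,-1|2)+\chi(1,-2|1)-\chi(-1,-2|1).
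\end{align*}
Therefore $S(2,-1|1)=\mathrm{ch}\,L(1,-1|2)+2\,\mathrm{ch}\,L(1,-2|1)$, as required. Thus $H(x)\neq0$.

\emph{Type $D$.} Using the diagram automorphism, we may assume that $y_n\geqslant0$.

Suppose that $a<y_{n-1}$ or $b<y_n$. In the first case, add a large integer to $y_1,\ldots,y_{n-1}$. In the second case, add it to all entries except $b$. The facet is unchanged, and now $y_{n-1}+y_n>a+b=m$. Since $\ell_{\al_r}=1$, (P2) allows us to replace $J$ with $J'=J\setminus\{\al_r\}$. Add a very general complex number to all tail entries. The integral root system becomes $\Rm_{J'}\cup\{\pm\bt\}$, so a non-zero homomorphism exists. By (P1), $H(x)\neq0$.

Finally, suppose that $a\geqslant y_{n-1}$ and $b\geqslant y_n$. If $y_n=0<b$, add $\frac12$ to all entries, which preserves the facet. Now slide $b$ to $y_n$ and $a$ to $y_{n-1}$, and delete the remaining tail entries. We come to one of the weights $(1,0|1,0)$ and $(2,1|2,1)$ of type $D_4$. For the first of them,
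$$
S(1,0|1,0)=\chi(0,-1|1,0)+\chi(-1,0|{-1},0)=0 .
$$
For the second, put
$$
x_1=(2,1|2,1),\quad x_2=(2,-1|2,-1),\quad x_3=(1,-2|2,-1),\quad x_4=(-1,-2|2,1).
$$
Then
$$
S(x_4)=0,\quad S(x_3)=\chi(x_4),\quad S(x_2)=\chi(x_3)-\chi(x_4),\quad S(x_1)=\chi(x_2)-\chi(x_3)+\chi(x_4).
$$
We find successively that $S(x_i)=\mathrm{ch}\,L(x_{i+1})$ for $i=3,2,1$. So $L(x_4)=L(s_\bt x_1)$ does not occur in $M(x_1)$. In both cases $H(x)=0$.
\end{proof}

\section{Homomorphisms for classical groups}

Let $G$ be of type $B_r$ or $C_r$ with $r\geqslant2$, or of type $D_r$ with $r\geqslant4$. As before, $\la$ and $\mu=\la-m\bt$ are dominant. We call the pair $(\la,\mu)$ \emph{overlapping} if
$$
\bt=\ve_i+\ve_{i+1},\qquad \la_i-\la_{i+1}<m,
$$
and, in type $D$, also $i\leqslant r-3$. For such a pair we put
$$
s=\la_i-\la_{i+1}+1,\qquad a=\frac{m+s}2,\qquad b=\frac{m-s}2 .
$$
Note that $s\leqslant m$.

\begin{definition}\label{obstructed}
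The pair $(\la,\mu)$ is \emph{obstructed} in the following cases.
\begin{itemize}
\item Type $B$:
 \begin{enumerate}
 \item[(i)] $\bt=\ve_i$, and $m-2\la_r$ is a positive odd integer;
 \item[(ii)] the pair is overlapping, and $i=r-1$ or $a-\la_r-\frac12\notin\Z_{\geqslant0}$.
 \end{enumerate}
\item Type $C$:
 \begin{enumerate}
 \item[(i)] $\bt=2\ve_i$ and $m>\la_r$;
 \item[(ii)] the pair is overlapping, $a\in\Z$, and $i=r-1$ or $a\leqslant\la_r$.
 \end{enumerate}
\item Type $D$: the pair is overlapping, $a-\la_{r-1}-1\in\Z_{\geqslant0}$, and $b\geqslant|\la_r|$.
\end{itemize}
\end{definition}

For an obstructed pair, set $\omega=\omega_{\al_{i+1}}$ if it is overlapping and $\omega=\omega_{\al_i}$ otherwise. All the pairs $(\la+t\omega,\mu+t\omega)$, $t\in\Z_{\geqslant0}$, are then obstructed as well. For every odd $p$, infinitely many of them satisfy the hypothesis of (\ref{CP}).

\begin{thm}\label{main}
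\begin{enumerate}
\item Suppose that $(\la,\mu)$ is not obstructed, $p$ is odd, $p^e\mid N$, and $p^e>m$. If the pair is overlapping with $i\leqslant r-2$ and $\la_{i+1}-\la_{i+2}<2m$, assume in addition that $p^e>m+s$. Then
$$
\Hom\bigl(\Delta(\mu),\Delta(\la)\bigr)\neq0 .
$$
\item Suppose that $(\la,\mu)$ is obstructed. Then for all but finitely many $p$,
$$
\Hom\bigl(\Delta(\mu+t\omega),\Delta(\la+t\omega)\bigr)=0\quad\text{for all }t\in\Z_{\geqslant0}.
$$
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that the pair is not overlapping, and that $\bt$ is not a multiple of $\ve_i$ with $i<r$. Such a pair is not obstructed, by dominance of $\mu$. We exhibit $\al\in\Pi$ with $\ell_\al=\ell^\vee_\al=1$ and $(\la,\al^\vee)\geqslant m$. If $\bt$ is simple, take $\al=\bt$. If $\bt=\ve_{r-2}+\ve_{r-1}$ in type $D$, take $\al=\al_r$. For the remaining roots $\ve_i\pm\ve_j$, $i<j$, take $\al=\al_i$. The inequality follows from dominance of $\mu$, except when $\bt=\ve_i+\ve_{i+1}$ and $\al=\al_i$, where it holds because the pair is not overlapping. So Theorem \ref{general} applies.

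In the other cases, $\bt$ is $\ve_i$, $2\ve_i$, or $\ve_i+\ve_{i+1}$. The weight spaces of $\Delta(\la)$ between $\mu$ and $\la$ are those of the Weyl module of the Levi subgroup with simple roots $\al_i,\ldots,\al_r$, see \cite[II.5.21]{J2}. So we may assume that $i=1$.

Put $\al=\al_1$ if $\bt$ is a multiple of $\ve_1$, and $\al=\al_2$ if the pair is overlapping. Then $\ell_\al^\vee\in\{1,2\}$, and
$$
x^\al=(\tfrac m2|y)\ \text{ for }\bt=\ve_1,\qquad
x^\al=(m|y)\ \text{ for }\bt=2\ve_1,\qquad
x^\al=(a,b|y)\ \text{ for }\bt=\ve_1+\ve_2 .
$$
Here $y$ is the tail of $\la+\rho$. If it is not empty, its last entry is $\la_r+\frac12$, $\la_r+1$, $\la_r$ in types $B$, $C$, $D$, respectively. In type $D$ we also have $y_{n-1}=\la_{r-1}+1$. By Propositions \ref{one} and \ref{two}, $H^\al=0$ if and only if the pair is obstructed. Part 2 now follows from Proposition \ref{converse}.

Let the pair be non-obstructed, so that $H^\al\neq0$. There are four possibilities.
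\begin{itemize}
\item If $\bt=2\ve_1$, then $\la_r\geqslant m$, and Theorem \ref{general} applies with the simple root $\al_r$.
\item If $\bt=\ve_1$, then $\ell_\al=1$ and $(\la,\al^\vee)\geqslant m$. Proposition \ref{transfer}(a) applies.
\item If the pair is overlapping and $r=2$, then the type is $C$. Again $\ell_\al=1$ and $(\la,\al^\vee)\geqslant m$, so Proposition \ref{transfer}(a) applies.
\item If the pair is overlapping and $r\geqslant3$, then Proposition \ref{transfer}(b) applies.
\end{itemize}
This proves part 1.
\end{proof}

\begin{remark}
We close with several comments on the scope of Theorem \ref{main}.
\begin{enumerate}
\item The additional assumption in part 1 holds whenever $p^e>2m$, because $s\leqslant m$. We have not decided whether it can be dropped. The only case left open for odd $p$ is that of a non-obstructed overlapping pair with $i\leqslant r-2$, $\la_{i+1}-\la_{i+2}<2m$, and $m<p^e\leqslant m+s$.

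\item For $m=1$ the additional assumption is void, so the theorem covers all odd $p$. Besides the roots $\ve_i$ and $2\ve_i$ with $\la_r=0$, the obstructed pairs are those with $\bt=\ve_i+\ve_{i+1}$, $\la_i=\la_{i+1}$, and
$$
\la_r\neq\tfrac12\ \text{ in type }B,\qquad \la_r\neq0\ \text{ in type }C,\qquad \la_{r-1}=0\ \text{ in type }D .
$$

\item Take $\la=\ve_1+\ve_2$ and $\mu=0$. For orthogonal groups this pair is obstructed, in agreement with the simplicity of the adjoint module in odd characteristic. For $Sp(2r)$, $r\geqslant3$, it is not obstructed and $N=2r$. We recover the trivial submodule of $\Delta(\ve_1+\ve_2)$ for odd $p$ dividing $r$.

\item For $p=2$ and for exceptional groups we have only the sufficient conditions of Section \ref{SecTransfer}. They reach roots in which no simple root has multiplicity $1$. For example, let $\bt$ be the highest root of $E_8$, where $\ell_{\al_7}=3$ and $\ell_{\al_8}=2$ in the Bourbaki numbering. If $(\la,\al_7^\vee)\geqslant3m$ and $(\la,\al_8^\vee)\geqslant2m$, then Theorem \ref{general} gives a non-zero homomorphism in any characteristic, provided $p^e\mid N$ and $p^e>3m$.
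\end{enumerate}
\end{remark}

\end{document}
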